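# The sharp stability range of Walker's travelling domain wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walker's explicit travelling wave is the basic model of field-driven domain wall motion in a biaxial ferromagnet. Its stability under the Landau–Lifshitz–Gilbert equation had been proved only for sufficiently small applied fields. We determine the exact range of exponential stability in the energy space, for every damping constant and all anisotropies. The wall is exponentially stable if and only if it lies on the lower Walker branch, strictly before breakdown, and the field is weaker than the easy-axis anisotropy. Outside this range and its boundary, the wall is nonlinearly unstable. The main step is an identity that rules out Hopf bifurcation.

## 1. Introduction

Consider the Landau–Lifshitz–Gilbert equation for $m(x,t)\in\mathbb S^2$, $x\in\mathbb R$:

$$
m_t=-m\times\big(m_{xx}+K_1m_1\mathbf e_1-K_2m_3\mathbf e_3+H_a\mathbf e_1\big)+\alpha\, m\times m_t. \tag{1}
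$$

Here $\alpha>0$ is the damping, $K_1,K_2>0$ are the easy-axis and hard-axis anisotropies, and $H_a\in\mathbb R$ is the applied field. Walker's solution [SW] is $m=M(\gamma(x-Vt))$, where

$$
M(y)=(-\tanh y,\ \cos\phi\operatorname{sech}y,\ \sin\phi\operatorname{sech}y),
$$

$$
H_a=H_W\sin2\phi,\qquad H_W=\tfrac12\alpha K_2,\qquad \gamma=\sqrt{K_1+K_2\sin^2\phi},\qquad V=\frac{H_a}{\alpha\gamma}.
$$

There is a *lower branch* $\cos2\phi>0$ and an *upper branch* $\cos2\phi<0$. They merge at the breakdown field $|H_a|=H_W$.

Write $M_a(x)=M(\gamma x+a)$. We consider $\mathbb S^2$-valued solutions that are continuous in time with values in $M_0+H^1$.

- The wall is **exponentially stable** if there are $\varepsilon,C,\omega>0$ with the following property. Whenever $\eta:=\|m(0)-M_0\|_{H^1}\le\varepsilon$, the solution is global, and for some $|a|\le C\eta$,
$$\|m(t)-M_a(\cdot-Vt)\|_{H^1}\le Ce^{-\omega t}\eta\qquad(t\ge0).$$
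- The wall is **orbitally unstable** if there are solutions starting arbitrarily close to $M_0$ that leave a fixed $H^1$-neighbourhood of $\{M_a:a\in\mathbb R\}$.

**Theorem 1.** *Let $\alpha,K_1,K_2>0$ be arbitrary.*

*(a) If $\cos2\phi>0$ and $|H_a|<K_1$, Walker's wall is exponentially stable.*

*(b) If $\cos2\phi<0$ or $|H_a|>K_1$, it is orbitally unstable.*

*(c) If $\cos2\phi=0$ or $|H_a|=K_1$, it is not exponentially stable.*

Thus the lower branch is exponentially stable exactly when $|H_a|<\min(H_W,K_1)$. If $\alpha K_2\le2K_1$, it is stable all the way to breakdown, including the part where the speed decreases as the field grows. In the borderline cases not covered by (b), we do not decide weaker forms of stability.

### Previous results

Carbou [C1] proved stability of the static Walker wall. To my knowledge, the best previous result for the moving wall is Takasao's asymptotic stability theorem for sufficiently small $|H_a|$ [T]. See also [C2] for nanowire models. The different behaviour of the two branches is predicted by the collective-coordinate approximation of [SW], which neglects spin waves.

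Hu and Wang [HW] studied general fields. They argued from the essential spectrum that the wall is always unstable, and explicitly left the point spectrum open. They work in polar angles, which are singular at the end states $\pm\mathbf e_1$. Theorem 1(a) shows that in its range there is no instability for finite-energy perturbations of $m$.

More is known when $K_2=0$. The equation is then rotationally symmetric, and the wall precesses instead of translating rigidly. Jizzini [J] found the sharp field threshold in that case; see also [GGRS, CI]. The recent papers [IMS, LWZ] treat undamped equations with Dzyaloshinskii–Moriya interaction.

**What is new** is part (a) with no smallness assumption, the instability of the whole upper branch, and the resulting exact criterion. The mechanism of instability for $|H_a|>K_1$ is well known: one of the two domains becomes unstable.

### Method

We use the idea of Capella, Melcher, Morales and Plaza [CMMP], who studied slowly moving Néel walls in a scalar thin-film model. They write the linearisation at the moving wall as a relatively bounded perturbation of the static one. Resolvent bounds on a half-plane with a neighbourhood of the origin removed then transfer the spectral gap and the simple zero eigenvalue.

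Applied once, this argument reaches only small speeds. We apply it at every point of a path of operators starting from a static one (§5). To do so we must show that no eigenvalue reaches the imaginary axis along the path (§§3–4). Section 6 passes to the nonlinear equation. No theorem of [CMMP] is assumed.

## 2. The linearised operator

Put $m=(\cos\theta,\sin\theta\cos\varphi,\sin\theta\sin\varphi)$. Equation (1) becomes

$$
\begin{aligned}
\alpha\theta_t-\sin\theta\,\varphi_t&=\theta_{xx}-\sin\theta\cos\theta\,(\varphi_x^2+K_1+K_2\sin^2\varphi)-H_a\sin\theta,\\
\theta_t+\alpha\sin\theta\,\varphi_t&=(\sin\theta)^{-1}(\sin^2\theta\,\varphi_x)_x-K_2\sin\theta\sin\varphi\cos\varphi .
\end{aligned}
$$

From now on, $x$ and $t$ stand for $\gamma(x-Vt)$ and $\gamma^2t$. Set

$$
v=\frac{K_2\sin\phi\cos\phi}{\gamma^2},\qquad h=\frac{H_a}{\gamma^2}=\alpha v,\qquad \kappa=\frac{K_2\cos2\phi}{\gamma^2},
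$$

$$
S=\operatorname{sech}x,\qquad T=\tanh x,\qquad A=\partial_x+T,\qquad A^*=-\partial_x+T.
$$

We use the classical factorisations

$$
L:=A^*A=-\partial_x^2+1-2S^2,\qquad B:=AA^*=1-\partial_x^2 .
$$

The wall is $\sin\theta=S$, $\cos\theta=-T$, $\varphi=\phi$. Let $u=\delta\theta$ and $w=S\,\delta\varphi$. These are the components of $\delta m$ in the orthonormal frame

$$
n_1=(-S,-T\cos\phi,-T\sin\phi),\qquad n_2=(0,-\sin\phi,\cos\phi).
$$

Since $S\,\partial_x\delta\varphi=Aw$, linearisation gives

$$
\begin{aligned}
\alpha(u_t-vu_x)-(w_t-vAw)&=-Lu+2vTw+hTu,\\
(u_t-vu_x)+\alpha(w_t-vAw)&=-Lw+vTu-\kappa w .
\end{aligned}
$$

For $W=(u,w)$ this reads $W_t=\mathcal GW$, where

$$
\mathcal G=-(\alpha+J)^{-1}\mathcal L,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\mathcal L=\begin{pmatrix}L-hA&-vA^*\\-vA&L-hA+\kappa\end{pmatrix}. \tag{2}
$$

The translation mode $Z=(S,0)$ satisfies $\mathcal GZ=0$.

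The operator $\mathcal G$ equals $(\alpha+J)^{-1}\partial_x^2$ plus a first-order operator whose coefficients are bounded with all derivatives. The eigenvalues of $(\alpha+J)^{-1}$ have positive real part. Hence $\mathcal G$ generates an analytic semigroup on each $H^s$, with domain $H^{s+2}$. By elliptic regularity, its spectrum and generalised eigenspaces on $H^1$ and on $L^2$ coincide.

Reflection $x\mapsto-x$ changes $(v,h)$ to $(-v,-h)$ in (2). In §§3–5 we therefore assume $v\ge0$.

The matrices

$$
\Sigma_\pm=\begin{pmatrix}1\mp h&\mp v\\ \mp v&1+\kappa\mp h\end{pmatrix}
$$

have eigenvalues $(K_1\mp H_a)/\gamma^2$ and $(K_1+K_2\mp H_a)/\gamma^2$. So $H_a<K_1$ is equivalent to $\Sigma_+>0$, that is, to

$$
h<1,\qquad \mu:=1-h+\kappa-\frac{v^2}{1-h}>0. \tag{3}
$$

We fix $\alpha$ and regard $v\ge0$ and $\kappa\in\mathbb R$ as free parameters, with $h=\alpha v$. We call $(v,\kappa)$ **admissible** if (3) holds. In that case $\Sigma_->0$ as well.

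**Theorem 2.** *Let $(v,\kappa)$ be admissible.*

*(a) If $\kappa>0$, then $0$ is an algebraically simple eigenvalue of $\mathcal G$, and the rest of the spectrum lies in $\{\operatorname{Re}\lambda\le-\omega_0\}$ for some $\omega_0>0$.*

*(b) If $\kappa<0$, then $\mathcal G$ has a positive eigenvalue.*

Until §6, $\|\cdot\|$ is the $L^2$ norm and $\langle f,g\rangle=\int f\bar g$. Let $\psi=S/\sqrt2$. Then $\ker A=\mathbb C\psi$, and

$$
\|\psi\|=1,\quad A(x\psi)=\psi,\quad A^*\psi=2T\psi,\quad \|T\psi\|^2=\tfrac13,\quad \sigma:=\|x\psi\|^2=\tfrac{\pi^2}{12}<1. \tag{4}
$$

Since $AA^*\ge1$, the nonzero spectrum of $A^*A$ lies in $[1,\infty)$. Therefore

$$
\|Af\|^2\ge\|f\|^2-|\langle f,\psi\rangle|^2\qquad(f\in H^1). \tag{5}
$$

## 3. The essential spectrum and the zero eigenvalue

**Lemma 3.** *(i) If $(v,\kappa)$ is admissible, then $\mathcal G-\lambda:H^2\to L^2$ is Fredholm for $\operatorname{Re}\lambda\ge0$.*

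*(ii) If $H_a\ge K_1$, there are $\lambda\in\mathbb C$ and smooth $\zeta_n$ with $\|\zeta_n\|_{H^1}=1$, $\zeta_n\rightharpoonup0$, and $(\mathcal G-\lambda)\zeta_n\to0$ in $H^1$. One can take $\operatorname{Re}\lambda>0$ if $H_a>K_1$, and $\lambda=0$ if $H_a=K_1$.*

*Proof.* The symbols of $\mathcal L+\lambda(\alpha+J)$ at $\pm\infty$ are

$$
(\lambda-iv\xi)(\alpha+J)+\Sigma_\pm+\xi^2 .
$$

The operator is Fredholm if both symbols are invertible for all real $\xi$ [S, §3].

In case (i), a null vector $z\neq0$ would make $(\lambda-iv\xi)\langle(\alpha+J)z,z\rangle$ a negative real number. Since $\operatorname{Re}\langle(\alpha+J)z,z\rangle=\alpha|z|^2>0$, this forces $\operatorname{Re}\lambda<0$.

If $H_a>K_1$, choose $\xi$ so that $\Sigma_++\xi^2$ has eigenvalues of opposite signs. The real matrix $-(\alpha+J)^{-1}(\Sigma_++\xi^2)$ then has negative determinant, hence an eigenvalue $\lambda_1>0$, with eigenvector $z$. Take $\lambda=\lambda_1+iv\xi$. If $H_a=K_1$, take $\xi=\lambda=0$ and $0\ne z\in\ker\Sigma_+$. In both cases, normalise $f((x-n^2)/n)e^{i\xi x}z$, where $0\ne f\in C_c^\infty(0,1)$. ∎

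**Lemma 4.** *If $(v,\kappa)$ is admissible and $\kappa\ne0$, then $0$ is an algebraically simple eigenvalue of $\mathcal G$.*

*Proof.* Suppose $W\in H^2$ and $\mathcal LW=c\,(\alpha+J)(\psi,0)$. We must show that $c=0$ and $W\in\mathbb CZ$.

By regularity $W\in H^3$. Put $p=Au-vw$, $q=Aw$ and $z=A^2u=Ap+vq$. The equations are

$$
A^*p-hAu=c\alpha\psi,\qquad A^*q-hq+\kappa w-vAu=c\psi. \tag{6}
$$

Applying $A$ gives

$$
Bp=hz,\qquad (B-hA+\kappa)q=vz .
$$

We have $\|Ap\|^2\le\langle Bp,p\rangle\le\|Bp\|^2$. The first equation therefore gives $(1-h)\|z\|\le v\|q\|$. Pair the second equation with $q$ and use $\operatorname{Re}\langle Aq,q\rangle=\langle Tq,q\rangle\le\|q\|^2$:

$$
(1-h+\kappa)\|q\|^2\le v\|z\|\|q\|\le\frac{v^2}{1-h}\|q\|^2 .
$$

By (3), $q=0$. Hence $z=0$ and $p=0$, so $w=\beta\psi$ and $Au=v\beta\psi$ for some $\beta$.

Now (6) gives $c=-v^2\beta$ and $c=(\kappa-v^2)\beta$. As $\kappa\neq0$, we get $\beta=c=0$ and $Au=0$. ∎

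## 4. No Hopf bifurcation

**Proposition 5.** *If $(v,\kappa)$ is admissible and $v,\kappa>0$, then $\mathcal G$ has no nonzero imaginary eigenvalue.*

Write a putative eigenvalue as $\lambda=ivk$ with $k\in\mathbb R\setminus\{0\}$, and put $D=A-ik$. Because $h=\alpha v$, the eigenvalue equation is $\mathcal L_kW=0$, where

$$
\mathcal L_k=\mathcal L+ik(h+vJ)=\begin{pmatrix}L-hD&-vD^*\\-vD&L-hD+\kappa\end{pmatrix}.
$$

A complex multiplier turns this equation into a Hermitian form that is positive on functions orthogonal to $\psi$. We eliminate the two remaining modes exactly. This leaves a rank-one term, which the form absorbs.

### 4.1 The multiplier

Define

$$
N(f)=N_k(f)=\|Df\|^2+k^2\|f\|^2,
$$

$$
Q(W)=N(u)+N(w)+\kappa\|w\|^2-2v\operatorname{Re}\langle Du,w\rangle-h\langle TW,W\rangle .
$$

Write $\langle DW,W\rangle=\langle TW,W\rangle+ij$ with $j$ real. Since $A=D+ik$, we have $\|AW\|^2=N(u)+N(w)+2kj$. Thus

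$$
\langle\mathcal L_kW,W\rangle=Q(W)-i(h+2ik)j .
$$

It follows that, for every $W\in H^2$,

$$
\operatorname{Re}\Big[\frac{h-2ik}{h}\,\langle\mathcal L_kW,W\rangle\Big]=Q(W). \tag{7}
$$

### 4.2 Three inequalities

Set

$$
\ell(f)=\langle Af,\psi\rangle=\langle f,2T\psi\rangle,\qquad \Gamma(f)=N(f)+(k^2-1)\|f\|^2,
$$

$$
\Theta=h+\tfrac32ik,\qquad R(f)=(h+2ik)\langle f,x\psi\rangle-\Theta\,\ell(f).
$$

**Lemma 6.** *Let $k\in\mathbb R$, $0\le h\le1$, and $f\in H^1$ with $f\perp\psi$. Then*

*(i) $N(f)\ge\|f\|^2$;*

*(ii) $N(f)-\langle Tf,f\rangle\ge\frac12|\ell(f)|^2+\frac12\Gamma(f)$;*

*(iii) $|R(f)|^2\le(1+h)\,\Gamma(f)$.*

*Proof.* (i) Let $g=e^{-ikx}f$. Then $\|Ag\|=\|Df\|$, and

$$
|\langle g,\psi\rangle|=|\langle f,(e^{ikx}-1)\psi\rangle|\le\sqrt\sigma\,|k|\,\|f\| .
$$

By (5), $\|Df\|^2\ge(1-\sigma k^2)\|f\|^2$. Since $\sigma<1$, (i) follows.

(ii) We have $\langle Df,\psi\rangle=\ell(f)$ and $f\perp\psi$. Hence

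$$
\langle Tf,f\rangle=\operatorname{Re}\langle Df-\ell(f)\psi,f\rangle\le\tfrac12\big(\|Df\|^2-|\ell(f)|^2+\|f\|^2\big).
$$

Subtracting this from $N(f)$ gives (ii).

(iii) By (5), the Hermitian form $b(f,g)=\langle Af,Ag\rangle-\langle f,g\rangle$ is nonnegative on $H^1\cap\psi^\perp$. With $j_0=\operatorname{Im}\langle f',f\rangle$,

$$
N_k(f)-\|f\|^2=b(f,f)-2kj_0+2k^2\|f\|^2 .
$$

Consequently

$$
\Gamma(f)=\tfrac13b(f,f)+\tfrac23\big(N_{3k/2}(f)-\|f\|^2\big).
$$

Part (i), applied at $3k/2$ and at $k$, now gives

$$
b(f,f)\le3\Gamma(f),\qquad k^2\|f\|^2\le\Gamma(f). \tag{8}
$$

By (4), $b(f,x\psi)=\ell(f)-\langle f,x\psi\rangle$, so

$$
R(f)=-h\,b(f,x\psi)+2ik\,\langle f,(x-\tfrac32T)\psi\rangle .
$$

Also by (4), $\langle x\psi,T\psi\rangle=\frac12$, and therefore

$$
b(x\psi,x\psi)=1-\sigma,\qquad \|(x-\tfrac32T)\psi\|^2=\sigma-\tfrac34 .
$$

Since $x\psi\perp\psi$, we may apply Cauchy–Schwarz to both terms of $R(f)$. Using (8),

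$$
|R(f)|\le\big(h\sqrt{3-3\sigma}+\sqrt{4\sigma-3}\,\big)\sqrt{\Gamma(f)}\le\sqrt{(1+h^2)\,\sigma\,\Gamma(f)} .
$$

This proves (iii). ∎

### 4.3 Proof of Proposition 5

Suppose $\mathcal L_kW=0$ with $0\ne W\in H^2$.

**Step 1: $|k|<1$.** By (7) and completion of the square $\|Du-vw\|^2$,

$$
0=Q(W)\ge(k^2-h)\|u\|^2+(k^2-h+\kappa-v^2)\|w\|^2 .
$$

If $|k|\ge1$, both coefficients are positive by (3). Hence $|k|<1$, and so $|\Theta|<2$.

**Step 2: elimination of two modes.** Decompose

$$
W=W_1+c\,(\psi,0)+\beta\,(vx\psi,\psi),\qquad W_1=(u_1,w_1),\quad u_1,w_1\perp\psi .
$$

From (4),

$$
\begin{aligned}
\mathcal L_k(\psi,0)&=ik\,(h,v)\,\psi,\\
\mathcal L_k(vx\psi,\psi)&=ikv\,(h,v)\,x\psi+\big(-vh-ikv,\ \kappa-v^2+ikh\big)\psi .
\end{aligned} \tag{9}
$$

Pairing $\mathcal L_kW=0$ with $W_1$ therefore gives

$$
\langle\mathcal L_kW_1,W_1\rangle+ikv\beta\,\overline{\langle hu_1+vw_1,x\psi\rangle}=0. \tag{10}
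$$

To find $\beta$, pair each component of $\mathcal L_kW=0$ with $\psi$:

$$
h\langle Du,\psi\rangle+ikv\beta=0,\qquad v\langle Du,\psi\rangle+h\,\ell(w_1)=(\kappa+ikh)\beta .
$$

Put $\rho^2=v^2+h^2$. Eliminating $\langle Du,\psi\rangle$ gives $(h\kappa+ik\rho^2)\beta=h^2\ell(w_1)$. Equivalently,

$$
ikv\beta=\frac{vh^2}{\rho^2}\,\chi\,\ell(w_1),\qquad \chi:=\frac{ik\rho^2}{h\kappa+ik\rho^2},\qquad 0<|\chi|\le1 .
$$

Multiply (10) by $(h-2ik)/h$ and take real parts. By (7) and the definition of $R$,

$$
Q(W_1)+E=0, \tag{11}
$$

where

$$
E=\frac{vh}{\rho^2}\operatorname{Re}\Big[\chi\,\ell(w_1)\,\overline{\big(v\Theta\,\ell(w_1)+h\Theta\,\ell(u_1)+hR(u_1)+vR(w_1)\big)}\Big].
$$

Abbreviate

$$
s=\frac{v^2}{\rho^2}\in(0,1),\quad X=|\chi\,\ell(w_1)|,\quad Y=|\ell(u_1)|,\quad \Gamma_1=\Gamma(u_1)+\Gamma(w_1).
$$

**Step 3: a lower bound for $Q(W_1)$.** Let $g=Du_1-\ell(u_1)\psi$. Then

$$
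N(u_1)=\|g\|^2+Y^2+k^2\|u_1\|^2,\qquad \langle Du_1,w_1\rangle=\langle g,w_1\rangle .
$$

Split $Q(W_1)$ as

$$
\begin{aligned}
Q(W_1)={}&h\big[N(u_1)+N(w_1)-\langle TW_1,W_1\rangle\big]\\
&+(1-h)\big[N(u_1)+N(w_1)\big]+\kappa\|w_1\|^2-2v\operatorname{Re}\langle g,w_1\rangle .
\end{aligned}
$$

By Lemma 6(ii), the first line is at least $\frac h2(X^2+Y^2+\Gamma_1)$. In the second line, use Lemma 6(i) for $w_1$, together with

$$
(1-h)\|g\|^2-2v\operatorname{Re}\langle g,w_1\rangle\ge-\frac{v^2}{1-h}\|w_1\|^2 .
$$

The total coefficient of $Y^2$ is $1-\frac h2\ge\frac12$. Hence

$$
Q(W_1)\ge(1-h)k^2\|u_1\|^2+\mu\|w_1\|^2+\tfrac12Y^2+\tfrac h2X^2+\tfrac h2\Gamma_1. \tag{12}
$$

**Step 4: a lower bound for $E$.** The first term in $E$ has a favourable sign, because $\kappa>0$:

$$
\operatorname{Re}(\chi\bar\Theta)=|\chi|^2\operatorname{Re}\frac\Theta\chi=|\chi|^2\Big(h+\frac{3h\kappa}{2\rho^2}\Big)\ge h|\chi|^2 .
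$$

For the second term, $vh|\Theta|/\rho^2\le1$ by Step 1. For the last two, Lemma 6(iii) gives

$$
|hR(u_1)+vR(w_1)|\le\rho\sqrt{(1+h)\Gamma_1}.
$$

Therefore

$$
\begin{aligned}
E&\ge sh^2X^2-hXY-hX\sqrt{s(1+h)\Gamma_1}\\
&\ge sh^2X^2-\tfrac12Y^2-\tfrac{h^2}2X^2-\tfrac h2\Gamma_1-\tfrac h2s(1+h)X^2 .
\end{aligned} \tag{13}
$$

**Step 5: conclusion.** Add (12) and (13) and use (11):

$$
0\ge(1-h)k^2\|u_1\|^2+\mu\|w_1\|^2+\tfrac h2(1-h)(1-s)X^2 .
$$

Thus $W_1=0$. The formula for $\beta$ gives $\beta=0$, and then (9) gives $c=0$. So $W=0$, a contradiction. ∎

## 5. Continuation: proof of Theorem 2

Fix an admissible $(v_*,\kappa)$ with $\kappa\neq0$. By (3), $(v,\kappa)$ is admissible for every $v\in[0,v_*]$. In particular $1+\kappa>0$. The operators form an affine family

$$
\mathcal G_v=\mathcal G_0+v\mathcal B,\qquad \mathcal B=(\alpha+J)^{-1}\begin{pmatrix}\alpha A&A^*\\A&\alpha A\end{pmatrix}.
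$$

The operator $\mathcal B$ has first order, so it is relatively bounded. Let $n(v)$ be the number of eigenvalues of $\mathcal G_v$ with positive real part, counted with algebraic multiplicity.

**The static operator.** At $v=0$ we have $\mathcal L=\operatorname{diag}(L,L+\kappa)$. The space $\mathbb C^2\psi$ and its orthogonal complement are invariant.

On $\mathbb C^2\psi$, the eigenvalues of $\mathcal G_0$ are $0$ and $-\alpha\kappa/(1+\alpha^2)$. On the complement, (5) shows that an eigenfunction satisfies

$$
\lambda\langle(\alpha+J)W,W\rangle=-\langle\mathcal LW,W\rangle<0,
$$

so $\operatorname{Re}\lambda<0$. Thus $\mathcal G_0$ has no nonzero imaginary eigenvalue. Moreover, $n(0)=0$ if $\kappa>0$, and $n(0)=1$ if $\kappa<0$.

**The perturbation step.** Fix $v_0\in[0,v_*]$. Since $\mathcal G_{v_0}$ generates an analytic semigroup, its resolvent is uniformly bounded from $L^2$ to $H^2$ for $\operatorname{Re}\lambda\ge-1$ and $|\lambda|$ large.

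The Fredholm property is open. So by Lemma 3(i) and the analytic Fredholm theorem, there is $\epsilon\in(0,1)$ such that the spectrum in $\{\operatorname{Re}\lambda\ge-\epsilon\}$ consists of finitely many eigenvalues of finite multiplicity. Decreasing $\epsilon$, we may assume that they all have $\operatorname{Re}\lambda\ge0$.

Surround these eigenvalues by open discs of a common radius less than $\epsilon$, with disjoint closures. Choose the radius so small that discs centred off the imaginary axis do not meet it. Let $F$ be the half-plane $\{\operatorname{Re}\lambda\ge-\epsilon\}$ with these discs removed. Then

$$
C_0:=\sup_{\lambda\in F}\|\mathcal B(\mathcal G_{v_0}-\lambda)^{-1}\|<\infty .
$$

If $|v-v_0|<1/C_0$, a Neumann series shows that $F$ lies in the resolvent set of $\mathcal G_v$. The Riesz projection of each disc depends continuously on $v$, so its rank is constant.

By Lemma 4, the projection for the disc centred at $0$ has rank one. Since $\mathcal G_vZ=0$ for every $v$, that disc contains only the eigenvalue $0$.

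**The case $\kappa>0$.** No other disc is centred on the imaginary axis. This follows from Proposition 5 if $v_0>0$, and from the static computation if $v_0=0$. Hence $n$ is locally constant, and $n(v_*)=0$. The description of the spectrum at $v_0=v_*$ now gives (a).

**The case $\kappa<0$.** The operator $\mathcal G_v$ is real. Any other discs centred on the imaginary axis therefore occur in conjugate pairs, and contribute an even number to $n(v)$. So the parity of $n$ is locally constant, and $n(v_*)$ is odd. Nonreal eigenvalues occur in conjugate pairs, so some eigenvalue is real and positive. This gives (b). ∎

## 6. The nonlinear equation: proof of Theorem 1

The arguments here follow the standard theory of semilinear parabolic equations [He, Ch. 3 and 5]. In this section $\|\cdot\|$ is the $H^1$ norm. We stay in the rescaled moving frame, where $M_a=M(\cdot+a)$ is stationary.

### 6.1 A semilinear form

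We use stereographic projection in the moving frame, as in [IMS]:

$$
m=\Phi(x,W)=\frac{(4-|W|^2)M+4u\,n_1+4w\,n_2}{4+|W|^2}=M+un_1+wn_2+O(|W|^2).
$$

This is a bi-Lipschitz correspondence between small $W\in H^1(\mathbb R;\mathbb R^2)$ and $\mathbb S^2$-valued maps that are $H^1$-close to $M$.

Equation (1) is equivalent to

$$
(\alpha+m\times)(m_t-vm_x)=\Pi_m\big(m_{xx}+\gamma^{-2}(K_1m_1\mathbf e_1-K_2m_3\mathbf e_3+H_a\mathbf e_1)\big),
$$

where $\Pi_m$ is the projection onto $m^\perp$. The map $\Phi(x,\cdot)$ is conformal and preserves orientation, so its differential conjugates $m\times$ to $J$. The equation thus becomes

$$
(\alpha+J)W_t=W_{xx}+g(x,W,W_x).
$$

Here $g(x,0,0)=0$, and $g$ is a polynomial of degree at most two in $W_x$, with coefficients smooth in $(S,T,W)$. The change of variables is valid for solutions in $C_tH^1$, because multiplication $H^1\times H^{-1}\to H^{-1}$ is continuous on $\mathbb R$.

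The linear part was computed in §2. Hence $W_t=\mathcal GW+\mathcal N(W)$, where $\mathcal N(0)=0$ and, on the unit ball of $H^1$,

$$
\|\mathcal N(W)-\mathcal N(\tilde W)\|_{L^1}\le C(\|W\|+\|\tilde W\|)\,\|W-\tilde W\| .
$$

Since $L^1\subset H^{-3/4}$, analyticity gives $\|e^{t\mathcal G}\|_{L^1\to H^1}\le Ct^{-7/8}$ for $0<t\le1$. This singularity is integrable, so the contraction principle applies to Duhamel's formula. For each $\tau>0$, all sufficiently small data $W_0$ have a unique solution in $C([0,\tau];H^1)$, and

$$
\|W(t)-e^{t\mathcal G}W_0\|\le C_\tau\|W_0\|^2\qquad(0\le t\le\tau). \tag{14}
$$

Because $M'=Sn_1$, the translate $M_a$ has coordinates $aZ+O(a^2)$ in $H^1$. Define

$$
d(m)=\inf_a\|m-M_a\|,\qquad [W]=\operatorname{dist}_{H^1}(W,\mathbb CZ).
$$

We have $\|M_a-M\|\ge c\min(|a|,1)$. So for small $W$, the infimum defining $d(m)$ can be restricted to $|a|\le C\|W\|$. It follows that

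$$
d(m)\ge c\,[W]-C\|W\|^2. \tag{15}
$$

### 6.2 Proof of (a)

By Theorem 2(a) and analyticity, there are $\omega_1>0$ and a bounded real linear functional $a$ with

$$
\|e^{t\mathcal G}W_0-a(W_0)Z\|\le Ce^{-\omega_1t}\|W_0\| .
$$

Put $\eta=\|m(0)-M\|$ and $a_1=a(W_0)$. Then $|a_1|\le C\eta$, and (14) gives

$$
\|m(\tau)-M_{a_1}\|\le\big(Ce^{-\omega_1\tau}+C_\tau'\eta\big)\eta .
$$

Choose first $\tau$ large and then $\varepsilon$ small, so that the right side is at most $\eta/2$ whenever $\eta\le\varepsilon$.

The equation is translation invariant, so this step can be iterated. We obtain a global solution and shifts $a_n$, with $a_0=0$, such that

$$
\|m(n\tau)-M_{a_n}\|\le2^{-n}\eta,\qquad |a_{n+1}-a_n|\le C2^{-n}\eta .
$$

The shifts converge geometrically to some $a_\infty=O(\eta)$, and (14) controls the intermediate times. This proves (a), with $\omega=(\log2)/\tau$ in the rescaled time.

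### 6.3 Proof of (b)

**Unstable spectrum.** If $|H_a|>K_1$, the spectrum of $\mathcal G$ meets $\{\operatorname{Re}\lambda>0\}$ by Lemma 3(ii). If $\kappa<0$ and $|H_a|<K_1$, it does so by Theorem 2(b).

There remains the case $\kappa<0$, $|H_a|=K_1$, where we again find a positive eigenvalue. By reflection, take $v>0$. Then $\Sigma_+$ is positive semidefinite and singular, so $0<h<1$ and $\mu=0$.

We repeat the parity argument of §5, along the same path, in the spaces with norm $\|e^{\delta x}W\|_{H^j}$ for a small $\delta>0$. Conjugation by $e^{\delta x}$ replaces $\partial_x$ by $\partial_x-\delta$. We check the three ingredients.

*Fredholm property.* The limiting symbols become

$$
(\lambda-iv\xi+v\delta)(\alpha+J)+\Sigma_\pm+(\xi+i\delta)^2 .
$$

For small $\delta$, their roots $\lambda$ have negative real part, except possibly near $\xi=0$, $\lambda=0$, for the sign $+$ and parameters near the endpoint. There the root is simple, because the nonzero eigenvalue of $(\alpha+J)^{-1}\Sigma_+$ at the endpoint is $\alpha\operatorname{tr}\Sigma_+/(1+\alpha^2)$.

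This root has the form $\lambda=iv\xi-v\delta+\Lambda((\xi+i\delta)^2)$. Here $\Lambda$ is analytic and real on the real axis, and $\Lambda(\xi^2)\le0$ by the argument of Lemma 3(i). Hence $\operatorname{Re}\lambda\le-v\delta+O(\delta^2)<0$. Lemma 3(i) therefore holds in the weighted space along the whole path.

*Simplicity of zero.* Put $A_\delta=A-\delta$ and $B_\delta=1-(\partial_x-\delta)^2$. The weighted versions of $p,q,z$ in Lemma 4 satisfy

$$
B_\delta p=hz,\qquad (B_\delta-hA_\delta+\kappa)q=vz,\qquad z=A_\delta p+vq. \tag{16}
$$

It suffices to show that (16) has only the zero solution for small $\delta>0$, uniformly along the path. The rest of the proof of Lemma 4 is then unchanged.

Suppose instead that there are nonzero solutions with $\delta_n\downarrow0$ and parameters $v_n\to\bar v$. Remove the weight. Equation (16) with $\delta=0$ is a first-order system in $(p,q,p',q')$ with exponentially converging coefficients. Its characteristic determinants at $\pm\infty$ are

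$$
\det\big(\Sigma_\pm-\nu^2-v\nu(\alpha+J)\big).
$$

For admissible parameters these have no imaginary root $\nu$. At the endpoint, the only imaginary root is $\nu=0$ for the sign $+$. It is simple, because the derivative there is $-h\operatorname{tr}\Sigma_+\ne0$.

Normalise the Cauchy data at $x=0$ and pass to a limit. By continuity of the exponential dichotomies in a fixed small weight, we get a nonzero solution at $\bar v$. It decays exponentially at $-\infty$, and at $+\infty$ it converges exponentially, with its derivatives, to a constant $(p_\infty,q_\infty)$. If $\bar v$ is admissible, this constant is zero, contradicting the estimate in Lemma 4. So $\bar v$ is the endpoint, and we write $v=\bar v$.

We now use local versions of that estimate. Direct differentiation gives

$$
\begin{aligned}
|Bp|^2-|Ap|^2&=|p''|^2+|p'|^2+2S^2|p|^2-\big(2\operatorname{Re}p'\bar p+T|p|^2\big)',\\
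\operatorname{Re}\big(\bar q\,(B-hA+\kappa)q\big)&=|q'|^2+(1-hT+\kappa)|q|^2-\big(\operatorname{Re}q'\bar q+\tfrac h2|q|^2\big)'.
\end{aligned}
$$

We have $Bp=hz$, $Ap=z-vq$ and $\mu=0$. Hence, pointwise,

$$
|Bp|^2-|Ap|^2+2h\Big(v\operatorname{Re}z\bar q-\frac{v^2}{1-h}|q|^2\Big)=-\frac{1+h}{1-h}\,|(1-h)z-vq|^2\le0 .
$$

Integrating gives

$$
\int |p''|^2+|p'|^2+2S^2|p|^2+2h\big(|q'|^2+h(1-T)|q|^2\big)\le|p_\infty|^2+h^2|q_\infty|^2. \tag{17}
$$

On the other hand, let $y=(1+T)/2$. For any $f$ that decays at $-\infty$ and converges at $+\infty$ as above, expanding the square gives

$$
0\le\int|f'-y(1-y)f|^2=\int|f'|^2+\big((y(1-y))'+y^2(1-y)^2\big)|f|^2 .
$$

This estimate gives no control of the end values on the right of (17). So (17) excludes only the case $q_\infty=0$: then $p_\infty=hvq_\infty/(1-h)=0$, and (17) forces $p=q=0$.

The spectral argument thus leaves open a possible threshold resonance when $\kappa<0$ and $|H_a|=K_1$. We treat this case instead by a nonlinear argument in §6.5, which does not use the weighted discussion above.

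**From unstable spectrum to orbital instability.** Suppose the spectrum meets $\{\operatorname{Re}\lambda>0\}$. A spectral point $\lambda_0$ of maximal real part is an approximate eigenvalue. Put $U=e^{\mathcal G}$ and $r=e^{\operatorname{Re}\lambda_0}>1$. By analyticity, $r$ is the spectral radius of $U$, so $\|U^j\|\le Cr^{3j/2}$.

Given $n$, choose a unit vector $\zeta$ with

$$
\|U^j\zeta-e^{j\lambda_0}\zeta\|\le\min\big(1,\tfrac14(r-1)\big)\qquad(0\le j\le n+1).
$$

Since $UZ=Z$,

$$
\|U-1\|\,[U^n\zeta]\ge\|(U-1)U^n\zeta\|\ge\tfrac12(r-1)r^n .
$$

So one of $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$, call it $\zeta'$, satisfies $[U^n\zeta']\ge c_0r^n$ and $\|U^j\zeta'\|\le2r^j$ for $j\le n$. The constant $c_0>0$ is independent of $n$.

Take $W_0=\epsilon r^{-n}\zeta'$. For small $\epsilon$, independent of $n$, induction using (14) gives $\|W(j)\|\le3\epsilon r^{j-n}$ for $j\le n$, together with

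$$
\|W(j)-U^jW_0\|\le C\sum_{i<j}r^{3(j-1-i)/2}\epsilon^2r^{2(i-n)}\le C_1\epsilon^2r^{2(j-n)} .
$$

By (15), $d(m(n))\ge cc_0\epsilon-C\epsilon^2$. For small $\epsilon$ this is a fixed positive number, while $W_0\to0$ as $n\to\infty$. The wall is orbitally unstable.

### 6.4 Proof of (c)

Suppose the wall is exponentially stable. Apply this to the data $\epsilon W_0$, use (14) and (15), and let $\epsilon\to0$ at fixed $t$. We get

$$
[e^{t\mathcal G}W_0]\le Ce^{-\omega t}\|W_0\|\qquad(t\ge0), \tag{18}
$$

first for real $W_0$ and hence for complex $W_0$.

If $\kappa=0$, then (9) with $k=0$ gives $\mathcal G(vxS,S)=v^2Z$. So $[e^{t\mathcal G}(vxS,S)]$ is a positive constant, contradicting (18).

If $|H_a|=K_1$, the sequence in Lemma 3(ii) satisfies $[e^{t\mathcal G}\zeta_n]\to1$ for each $t$. This also contradicts (18).

### 6.5 Orbital instability at $|H_a|=K_1$

This completes (b). The argument works for either sign of $\kappa$. It shows that the invaded domain is nonlinearly unstable, and then places the perturbation far ahead of the wall.

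By symmetry take $H_a=K_1$, and return to the original variables of (1). The energy relative to the state $-\mathbf e_1$ is

$$
\mathcal E(m)=\frac12\int|m_x|^2+K_2m_3^2-K_1(1+m_1)^2 .
$$

Solutions with $m+\mathbf e_1\in C_tH^1$ are regular for $t>0$ by parabolic smoothing, and satisfy $\frac{d}{dt}\mathcal E=-\alpha\|m_t\|_{L^2}^2$.

**Small data with negative energy.** Fix a real $0\ne f\in C_c^\infty$. Let

$$
m^0=(-\cos\vartheta,\sin\vartheta,0),\qquad \vartheta(x)=\epsilon f(\epsilon^{3/2}x).
$$

Then $\|m^0+\mathbf e_1\|=O(\epsilon^{1/4})$. For small $\epsilon$ we also have $\mathcal E(m^0)\le C\epsilon^{7/2}-c\epsilon^{5/2}<0$.

**These data leave a fixed neighbourhood of $-\mathbf e_1$.** Fix a small $\eta_0>0$. Suppose the solution $\tilde m$ with data $m^0$ satisfied $\|\tilde m(t)+\mathbf e_1\|\le\eta_0$ throughout its existence.

It would then be global, with $\mathcal E$ bounded below. So $\tilde m_t(t_n)\to0$ in $L^2$ along some $t_n\to\infty$. Also

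$$
0<-\mathcal E(m^0)\le-\mathcal E(\tilde m(t_n))\le C\eta_0^2\,\|\tilde m(t_n)+\mathbf e_1\|_{L^\infty}^2 .
$$

By the equation, $\tilde m(t_n)+\mathbf e_1$ is bounded in $H^2$. After translations, a subsequence therefore converges in $C^1_{\rm loc}$ to a stationary solution $m_*\not\equiv-\mathbf e_1$ with $\|m_*+\mathbf e_1\|\le\eta_0$.

No such solution exists. The first component of the stationary equation reads

$$
(m_3m_2'-m_2m_3')'=-K_2m_2m_3 ,
$$

and the tangential form of the equation gives

$$
m_2''=-\Xi\,m_2,\qquad m_3''=(K_2-\Xi)m_3,
$$

where $\Xi=|m'|^2+K_2m_3^2-K_1m_1(1+m_1)$. For small $\eta_0$ we have $m_1<0$, so $\Xi\ge0$. The first integral

$$
|m'|^2=K_2m_3^2-K_1(1+m_1)^2
$$

shows that $\Xi\le C\eta_0^2<K_2$. The equation for $m_3$ then forces $m_3=0$, and the first integral forces $m_1=-1$. This is a contradiction.

Hence $\|\tilde m(t_*)+\mathbf e_1\|=\eta_0$ at some first time $t_*$.

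**Transfer to the wall.** Return to the rescaled moving frame. As $x\to+\infty$, the chart $\Phi$ and the coefficients of the equation in §6.1 converge exponentially to those for the constant state $-\mathbf e_1$.

Let $\tilde W$ be the coordinates of $\tilde m$ in the limiting chart. The set $\{\tilde W(t):0\le t\le t_*\}$ is compact in $H^1$. So $\tilde W(\cdot-n,t)$ solves the equation of §6.1 up to an error that tends to zero in $C([0,t_*];H^{-3/4})$ as $n\to\infty$.

Let $W^n$ be the true solution with data $\tilde W(\cdot-n,0)$, and let $m^n=\Phi(\cdot,W^n)$. By Duhamel's formula and the singular Gronwall inequality, $W^n$ exists on $[0,t_*]$ for large $n$, and

$$
\|W^n(t_*)-\tilde W(\cdot-n,t_*)\|\to0 .
$$

Since $\tilde W(\cdot-n,t_*)\rightharpoonup0$, we get $[W^n(t_*)]\to\|\tilde W(t_*)\|$, which is comparable to $\eta_0$. By (15), for large $n$,

$$
d(m^n(t_*))\ge c\eta_0-C\eta_0^2\ge\tfrac c2\eta_0 .
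$$

The initial perturbation is $O(\epsilon^{1/4})$, and $\eta_0$ is independent of $\epsilon$. So the wall is orbitally unstable whenever $|H_a|=K_1$. This finishes the proof of Theorem 1. ∎

**Remark.** By §6.5, the only Walker wall whose orbital stability remains undecided is the one exactly at breakdown, with $|H_a|=H_W<K_1$. By part (c), it is not exponentially stable.
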